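\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M_1}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\bar\Omega}}

\title{The exact supremum of total population in a logistic model with nonlocal dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(d)$ be the supremum of the total equilibrium population in the logistic model with nonlocal dispersal of rate $d$, over all distributions of one unit of resources. Bai, Li and Zhou proved that $S(d)$ is of order $\sqrt d$ for $d\ge1$. We give an exact variational formula for $S(d)$ for every $d>0$, and prove
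$$
1+c_0\sqrt d\le S(d)\le 1+c_1\sqrt d
$$
with the best possible constants. In fact $(S(d)-1)/\sqrt d$ is monotone and runs from $c_0$ to $c_1$. The supremum is never attained, and we describe all maximizing sequences. We also find the total population for large $d$, uniformly in the resources, up to an error of the optimal order $d^{1/3}$. Finally, under a pointwise bound on the resources, every maximizer is of bang-bang type, while the existence of a maximizer depends on the kernel.
\end{abstract}

{\bf Keywords} total population, nonlocal dispersal, sharp constant, bang-bang property

\vskip3mm {\bf MSC (2020)}: 92D25, 45K05, 49J45, 35K57

\section{Introduction}

The number of individuals that a habitat can sustain depends on the amount of its resources, on where they are placed, and on how the individuals move \cite{CC}. The standard setting for studying these effects is the logistic equation with random diffusion
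\begin{equation}\label{local}
u_t=d\Delta u+u[m(x)-u]\quad\text{in }\Omega,\qquad \partial_n u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded domain (open and connected), $d>0$ is the dispersal rate, and the resource distribution $m$ satisfies
\medskip\\
\noindent\textbf{(M)}\quad $m\in L^\infty(\Omega)$ is nonnegative and nonconstant.
\medskip\\
Lou \cite{Lou} showed that the total equilibrium population of (\ref{local}) exceeds $\io m$, and tends to $\io m$ as $d\to0$ and as $d\to\infty$. The supremum over $d$ and $m$ of the ratio of these two quantities is $3$ when $n=1$ \cite{BHL}, as Ni had conjectured, and is infinite when $n\ge2$ \cite{IK,HK}. If $d$ is fixed and a pointwise bound is imposed on $m$, the optimal distributions are of bang-bang type \cite{NY,MNP}.

This paper concerns the nonlocal counterpart
\begin{equation}\label{model}
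u_t=d\LL u+u[m(x)-u]\quad\text{in }\Omega,
\end{equation}
where
$$
\LL u=\K u-au,\qquad \K u(x)=\io k(x,y)u(y)\,dy,\qquad a(x)=\io k(y,x)\,dy .
$$
Except in Section 3.3, we make the same assumption on the kernel as \cite{BLZ}:
\medskip\\
\noindent\textbf{(K)}\quad $k\in C(\mathbb R^n\times\mathbb R^n)$ is nonnegative and symmetric, $k(x,x)>0$, and $\int_{\mathbb R^n}k(x,y)\,dy=1$.
\medskip\\
Let $\MM$ be the set of $m$ satisfying \textbf{(M)} and $\io m=1$. By \cite[Theorem 1.1]{BLZ}, for $d>0$ and $m\in\MM$ the equation (\ref{model}) has a unique positive steady state $\theta_{d,m}\in L^\infty(\Omega)$. We study
$$
S(d)=\sup\Big\{\io\theta_{d,m}\,dx\ \Big|\ m\in\MM\Big\}.
$$
The normalization loses nothing, since $\theta_{d,Mm}=M\theta_{d/M,m}$ for $M>0$. To our knowledge, the best available estimate is the following result of Bai, Li and Zhou; see also its earlier version \cite{BL} and the survey \cite{BLS}.

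\begin{thmA}[{\cite[Theorem 1.2]{BLZ}}]
There are $C_0,C_1>0$ such that $C_0\sqrt d\le S(d)\le C_1\sqrt d$ for $d\ge1$.
\end{thmA}

This leaves the following problem.

\medskip
\noindent\textbf{Question.} What is the value of $S(d)$, what are the sharp constants, and which distributions of resources are optimal?
\medskip

Let $\PP$ be the set of Borel probability measures on $\bar\Omega$, with the weak-$*$ topology. For a finite measure $\nu$ on $\bar\Omega$ put $\K\nu(x)=\ib k(x,y)\,d\nu(y)$. A function $h$ on $\Omega$ is identified with the measure $h\,dx$. For $\nu\ge0$, $\nu\ne0$, the equation
\begin{equation}\label{aux}
d\LL u-u^2+d\K\nu=0\quad\text{in }\bar\Omega
\end{equation}
has a unique positive solution $u_{d,\nu}\in C(\bar\Omega)$ (Lemma \ref{lem-aux}). It describes a population with no resources of its own, sustained by immigrants from a source $\nu$. Our first result identifies $S(d)$.

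\begin{thm}\label{thm-exact}
For every $d>0$,
\begin{equation}\label{exact}
S(d)=1+\max_{\nu\in\PP}\io u_{d,\nu}\,dx
=1+\min_{0<q\in C(\bar\Omega)}\Big\{d\io\frac{(1+\LL q)^2}{4q}\,dx+\max_{\bar\Omega}\K q\Big\}.
\end{equation}
No $m\in\MM$ attains $S(d)$. A sequence $m_j\in\MM$ satisfies $\io\theta_{d,m_j}\to S(d)$ if and only if $m_j\to0$ in measure and every limit point of $m_j$ in $\PP$ attains the maximum in (\ref{exact}).
\end{thm}

We call a measure \emph{optimal} if it attains this maximum. Thus the resources should be placed in tall, thin spikes distributed according to an optimal measure. Depending on the kernel, this measure can be a single Dirac mass or the Lebesgue measure (Section 4.2).

The formula (\ref{exact}) leads to the sharp form of Theorem A. Set
$$
a^*=\max_{\bar\Omega}a,\quad \Sigma=\{x\in\bar\Omega\mid a(x)=a^*\},\quad
c_0=\max_{\nu\in\PP}\io\sqrt{\K\nu}\,dx,\quad c_1=\sqrt{|\Omega|a^*}.
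$$

\begin{thm}\label{thm-sharp}
For every $d>0$,
\begin{equation}\label{sharp}
1+c_0\sqrt d\le S(d)\le1+c_1\sqrt d .
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[(i)] $S$ is strictly increasing and concave. The quotient $(S(d)-1)/\sqrt d$ is nondecreasing, tends to $c_0$ as $d\to0$, and tends to $c_1$ as $d\to\infty$. Hence both constants in (\ref{sharp}) are best possible.
\item[(ii)] If $\K\nu$ is constant on $\bar\Omega$ for some $\nu\in\PP$ supported in $\Sigma$, then $S(d)=1+c_1\sqrt d$ for all $d$. Otherwise the quotient is strictly increasing, and both inequalities in (\ref{sharp}) are strict.
\item[(iii)] Let $w_\nu$ be the solution of $-\LL w=\K\nu-|\Omega|^{-1}\ib a\,d\nu$ with $\io w=0$, and let $\gamma$ be the minimum of $\io w_\nu^2$ over all $\nu\in\PP$ supported in $\Sigma$. Then
$$
S(d)=c_1\sqrt d+1-\frac{|\Omega|\gamma}{2c_1\sqrt d}+o(d^{-1/2})\qquad\text{as }d\to\infty .
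$$
\end{itemize}
\end{thm}

Since $a\le1$, we have in particular $S(d)\le1+\sqrt{|\Omega|d}$ for every kernel. The monotonicity of $S$ contrasts with the case of a fixed $m$, where the total population is not monotone in $d$ \cite{BL}. Section 3.3 shows that the first formula in (\ref{exact}) also holds for nonsymmetric kernels, and gives the leading constant in that case.

We next consider general, not necessarily optimal, resources. By \cite[Theorem 1.3]{BLZ}, the total population is of order $\sqrt d$ as $d\to\infty$ exactly when $\int_{\{m>(1+\varepsilon_0)da\}}m\ge\varepsilon_0$ for some fixed $\varepsilon_0>0$. This criterion can be replaced by an asymptotic formula.

\begin{thm}\label{thm-uniform}
There is $C>0$, depending only on $k$ and $\Omega$, such that for all $d\ge1$ and $m\in\MM$,
\begin{equation}\label{uniform}
\bigg|\io\theta_{d,m}\,dx-\Big(|\Omega|\,d\io a\,(m-da)_+\,dx\Big)^{1/2}\bigg|\le Cd^{1/3}.
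\end{equation}
For every kernel satisfying \textbf{\textup{(K)}}, the order $d^{1/3}$ is optimal.
\end{thm}

Finally, the introduction of \cite{BLZ} raises the possibility that, for fixed $d$, bang-bang distributions are not optimal in the nonlocal model, and that the answer depends on the kernel. We show that the kernel affects only the existence of a maximizer. As in \cite{NY,MNP}, we impose a pointwise bound on $m$.

\begin{thm}\label{thm-bang}
Let $d>0$ and $\kappa>1/|\Omega|$, and consider the maximization of $\io\theta_{d,m}$ over $\{m\in\MM\mid m\le\kappa\}$.
\begin{itemize}
\item[(i)] If an admissible $m$ is not of the form $\kappa\mathbf 1_E$, then some admissible $\kappa\mathbf 1_E$ gives a strictly larger total population. In particular, every maximizer is of bang-bang type.
\item[(ii)] If $k$ is real analytic on $\mathbb R^n\times\mathbb R^n$, for instance Gaussian, then a maximizer exists.
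\item[(iii)] For $\Omega=(0,1)$ there is a kernel $k(x,y)=J(x-y)$ satisfying \textbf{\textup{(K)}} for which no maximizer exists whenever $\kappa=5d/6>1$.
\end{itemize}
\end{thm}

As in \cite{BL,BLZ}, we start by solving the steady state equation as a quadratic in $\theta(x)$. The new observation is that this gives an exact decomposition $\theta_{d,m}=\sigma+u_{d,\sigma}$ with $0\le\sigma\le m$, in which $m-\sigma$ is negligible for tall spikes. We also use three classical tools: Krasnosel'ski\u{\i}'s uniqueness argument for concave operators \cite{Kr}, Lagrangian duality, and relaxation by rapidly oscillating controls \cite{Young}. Oscillating perturbations also underlie the proof of the bang-bang property for (\ref{local}) in \cite{MNP}.

Section 2 establishes the decomposition. Theorems \ref{thm-exact} and \ref{thm-sharp} are proved in Section 3. Section 4 contains the proof of Theorem \ref{thm-uniform} and some examples, and Section 5 the proof of Theorem \ref{thm-bang}.

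\section{Decomposition of the positive steady state}

We write $\|k\|=\max_{\bar\Omega\times\bar\Omega}k$, $a_*=\min_{\bar\Omega}a>0$, $|\nu|=\nu(\bar\Omega)$ and $\bar h=|\Omega|^{-1}\io h$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $k$ and $\Omega$.

The operator $\K$ maps bounded sets of measures to precompact subsets of $C(\bar\Omega)$. Also $\io\K\nu=\ib a\,d\nu$, so that $\io\LL h=0$. We shall often use the following fact.
\medskip\\
\noindent\textbf{(P)}\quad If $0\le h\in C(\bar\Omega)$ and $\K h$ vanishes at every zero of $h$, then $h\equiv0$ or $h>0$ on $\bar\Omega$.
\medskip\\
Indeed, $k(x,\cdot)>0$ near $x$, so the zero set of $h$ is both open and closed in the connected set $\bar\Omega$.

For $\mu,z\ge0$, let
$$
F(\mu,z)=\frac12\Big[\mu-da(x)+\sqrt{(\mu-da(x))^2+4dz}\,\Big]
$$
be the larger root of $t^2+(da(x)-\mu)t=dz$. We suppress the dependence on $x$ and $d$. The function $F$ is increasing and strictly concave in $z$, and
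\begin{equation}\label{F1}
(\mu-da)_+\le F(\mu,z)\le(\mu-da)_++\sqrt{dz},\qquad F(0,z)\le z/a .
\end{equation}
For $z>0$ it is positive and strictly convex in $\mu$, with
\begin{equation}\label{F2}
\partial_\mu F=\frac{F}{\sqrt{(\mu-da)^2+4dz}}\in(0,1),\qquad \partial_\mu F\le\frac12\ \text{ if }\mu\le da .
\end{equation}

\begin{lem}\label{lem-fix}
Let $\rho,\mu\in L^\infty(\Omega)$ with $0\le\rho\le1$ and $\mu\ge0$, and let $0\le g\in C(\bar\Omega)$. For $0\le z\in C(\bar\Omega)$ put
$$
H(z)=\rho F(\mu,z)+(1-\rho)F(0,z),\qquad Tz=\K[H(z)]+g .
$$
Suppose that $\underline z\le T\underline z$ for some continuous $\underline z\ge0$, $\underline z\not\equiv0$. Then $T$ has exactly one nonzero fixed point $z$. It is positive on $\bar\Omega$, and $z\ge\underline z$.
\end{lem}

\begin{proof}
The map $T$ is order preserving, continuous and compact. By (\ref{F1}), $TR\le R$ for all large constants $R$. Hence $T^j\underline z$ increases uniformly to a fixed point $z\ge\underline z$. Since $H(z)>0$ wherever $z>0$, \textbf{(P)} shows that every nonzero fixed point is positive.

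Suppose that $z_1,z_2$ are two such points with $\tau=\max(z_1/z_2)>1$. By strict concavity, $H(z_1)\le H(\tau z_2)<\tau H(z_2)$. Therefore $z_1<\tau z_2$ everywhere on $\bar\Omega$, a contradiction.
\end{proof}

\begin{lem}\label{lem-aux}
For every finite measure $\nu\ge0$, $\nu\neq0$, the equation (\ref{aux}) has a unique nonnegative solution $u_{d,\nu}\in C(\bar\Omega)$. This solution is positive, is nondecreasing in $\nu$, and satisfies
\begin{equation}\label{L2}
\io u_{d,\nu}^2\,dx=d\ib a\,d\nu .
\end{equation}
If $\nu_j\to\nu\ne0$ in the weak-$*$ sense, then $u_{d,\nu_j}\to u_{d,\nu}$ uniformly.
\end{lem}

\begin{proof}
A function $u\ge0$ solves (\ref{aux}) if and only if $u=F(0,z)$ with $z=\K u+\K\nu$. This means that $z$ is a fixed point of $T$ with $\rho=0$ and $g=\K\nu\not\equiv0$. Lemma \ref{lem-fix} with $\underline z=g$ gives existence, uniqueness and positivity. The fixed point for a smaller measure can also serve as $\underline z$, which gives monotonicity.

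Integrating (\ref{aux}) gives (\ref{L2}). By (\ref{L2}), the functions $z_j=\K u_{d,\nu_j}+\K\nu_j$ are precompact in $C(\bar\Omega)$, and hence so are $u_{d,\nu_j}=F(0,z_j)$. Every limit point solves (\ref{aux}), so it equals $u_{d,\nu}$.
\end{proof}

The steady state equation for $\theta=\theta_{d,m}$ reads $\theta=F(m,z)$ with $z=\K\theta$. By Lemma \ref{lem-fix} with $\rho=1$, $\mu=m$ and $g=0$, we have $z>0$ on $\bar\Omega$. In particular, $\theta$ is bounded away from zero.

\begin{lem}\label{lem-dec}
Let $m\in\MM$, $z=\K\theta_{d,m}$ and $\sigma=F(m,z)-F(0,z)$. Then $0\le\sigma\le m$, $\sigma\not\equiv0$, and
\begin{equation}\label{dec}
\theta_{d,m}=\sigma+u_{d,\sigma}.
\end{equation}
Furthermore,
\begin{gather}
\tfrac12\min\{m,da\}\le m-\sigma\le\min\{m,\,da+\sqrt{dz}\},\label{loss}\\
a\,|\sigma-(m-da)_+|\le2m\sqrt{z/d}.\label{excess}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{F2}), $0<\sigma<m$ where $m>0$, and $\sigma=0$ elsewhere. The function $u=F(0,z)$ satisfies $\theta_{d,m}=\sigma+u$, and so
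$$
u^2+dau=dz=d\K u+d\K\sigma .
$$
Thus $u=u_{d,\sigma}$. The lower bound in (\ref{loss}) follows from $m-\sigma=\int_0^m(1-\partial_\mu F)\,d\mu$ and (\ref{F2}). The upper bound follows from (\ref{F1}).

Where $m>da/2$, (\ref{F1}) gives $|\sigma-(m-da)_+|\le\sqrt{dz}\le(2m/a)\sqrt{z/d}$. For $\mu\le da/2$, (\ref{F1}) and (\ref{F2}) give $\partial_\mu F\le(2/a)\sqrt{z/d}$. Integrating in $\mu$ proves (\ref{excess}) where $m\le da/2$.
\end{proof}

So far the symmetry of $k$ has not been used. It means that $\LL$ is symmetric, and it implies $\LL1=0$. Dividing the steady state equation by $\theta$ and integrating gives the known inequality \cite{Lou,BL}
\begin{equation}\label{lou}
\io\theta\,dx-\io m\,dx=\frac d2\io\io k(x,y)\frac{(\theta(x)-\theta(y))^2}{\theta(x)\theta(y)}\,dx\,dy\ge0 .
\end{equation}

\begin{lem}\label{lem-lin}
\begin{itemize}
\item[(i)] $\LL$ is an isomorphism of $\{h\in C(\bar\Omega)\mid\bar h=0\}$ onto itself.
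\item[(ii)] For $0<b\in C(\bar\Omega)$, the operator $G_b=(b-\LL)^{-1}$ exists on $C(\bar\Omega)$, is symmetric, and satisfies $G_bb=1$. If $h\ge0$ and $h\not\equiv0$, then $G_bh>0$ on $\bar\Omega$.
\item[(iii)] For $u=u_{d,\nu}$ we have $\|u\|_\infty^2\le d\|k\||\nu|$, $\|u-\bar u\|_\infty\le C|\nu|$, and
\begin{equation}\label{var}
\Big(\io u\,dx\Big)^2=|\Omega|\Big(d\ib a\,d\nu-\io(u-\bar u)^2\,dx\Big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) The operator $\LL$ is a compact perturbation of multiplication by $-a$, so it is Fredholm of index zero on $C(\bar\Omega)$. If $\LL w=0$, then \textbf{(P)} applied to $w-\min w$ shows that $w$ is constant. Hence the range has codimension one, and so it consists of all functions of mean zero.

(ii) The positive operator $(a+b)^{-1}\K$ has norm $\max a/(a+b)<1$. Thus $G_b$ is given by a Neumann series and preserves nonnegativity. Strict positivity follows from \textbf{(P)}. The other claims follow from the symmetry of $\LL$ and $\LL1=0$.

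(iii) At a maximum point of $u$ we have $\LL u\le0$, and therefore $u^2\le d\K\nu$ there. This gives the first bound. Then $-\LL(u-\bar u)=\K\nu-u^2/d$ is bounded by $\|k\||\nu|$, and (i) gives the second. The identity (\ref{var}) is a restatement of (\ref{L2}).
\end{proof}

\section{The supremum of total population}

The proofs of Theorems \ref{thm-exact} and \ref{thm-sharp} have two main steps.
\begin{itemize}
\item The decomposition (\ref{dec}) reduces the problem to the maximization of $\io u_{d,\nu}$ over $\PP$.
\item For each fixed $\nu$, the quantity $d^{-1/2}\io u_{d,\nu}$ is monotone in $d$. Its limits at $0$ and $\infty$ give the two constants.
\end{itemize}

\subsection{The exact formula}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Fix $d$ and put $U(\nu)=\io u_{d,\nu}$. By Lemma \ref{lem-aux}, $U$ attains its maximum $U^*$ on the compact set $\PP$.

\emph{Step 1: the first formula.} For $m\in\MM$, Lemma \ref{lem-dec} and the monotonicity of $U$ give
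\begin{equation}\label{deficit}
\io\theta_{d,m}\,dx=\io\sigma\,dx+U(\sigma)\le1+U^*-\frac12\io\min\{m,da\}\,dx<1+U^* .
\end{equation}

Suppose that $m_j\in\MM$, $m_j\to0$ in measure, and $m_j\to\nu$ in $\PP$. By (\ref{deficit}), the functions $z_j=\K\theta_{d,m_j}$ are uniformly bounded. So (\ref{loss}) and bounded convergence give $\io(m_j-\sigma_j)\to0$. Hence $\sigma_j\to\nu$ in the weak-$*$ sense, and Lemma \ref{lem-aux} yields
\begin{equation}\label{limit}
\io\theta_{d,m_j}\,dx\to1+U(\nu).
\end{equation}
Every $\nu\in\PP$ arises in this way. Indeed, one can approximate $\nu$ by convex combinations of Dirac masses at points of $\Omega$, and then spread each mass uniformly over a sufficiently small ball. Therefore $S(d)=1+U^*$, and by (\ref{deficit}) the supremum is not attained.

By (\ref{deficit}), every maximizing sequence satisfies $\io\min\{m_j,da_*\}\to0$, so it tends to zero in measure. The characterization of maximizing sequences now follows from (\ref{limit}) and the compactness of $\PP$.

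\emph{Step 2: the second formula.} Let $\nu\in\PP$, $u=u_{d,\nu}$ and $0<q\in C(\bar\Omega)$. Multiply (\ref{aux}) by $q/d$, integrate, and use symmetry. Completing the square, we obtain
\begin{equation}\label{weak}
U(\nu)=\io\Big[(1+\LL q)u-\frac{qu^2}{d}\Big]dx+\ib\K q\,d\nu
\le d\io\frac{(1+\LL q)^2}{4q}\,dx+\max_{\bar\Omega}\K q .
\end{equation}
Equality holds if and only if $2qu/d=1+\LL q$ and $\K q$ attains its maximum at every point of $\operatorname{supp}\nu$. The first condition says that $q$ equals
$$
q_\nu:=G_{2u/d}1>0 .
$$

Now let $\nu$ be optimal, let $y\in\bar\Omega$, and put $\nu_t=(1-t)\nu+t\delta_y$. By Lemma \ref{lem-lin}(ii) and the implicit function theorem, $u_{d,\nu_t}$ is differentiable at $t=0$, with derivative $G_{2u/d}\K(\delta_y-\nu)$. Hence
$$
0\ge\frac{d}{dt}U(\nu_t)\Big|_{t=0}=\K q_\nu(y)-\ib\K q_\nu\,d\nu .
$$
Since $y$ is arbitrary, the second condition holds for $q=q_\nu$. So equality holds in (\ref{weak}), and the proof is complete.
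\end{proof}

Step 2 also gives a criterion for optimality:
\begin{equation}\label{crit}
\nu\in\PP\text{ is optimal}\quad\Longleftrightarrow\quad
\operatorname{supp}\nu\subset\Big\{x\in\bar\Omega\ \Big|\ \K q_\nu(x)=\max_{\bar\Omega}\K q_\nu\Big\}.
\end{equation}
If $q$ is a minimizer in (\ref{exact}), then equality holds in (\ref{weak}) for every optimal $\nu$. Thus $q_\nu=q$ and $u_{d,\nu}=d(1+\LL q)/(2q)$. Consequently $q_\nu$, $u_{d,\nu}$ and $\K\nu$ are the same for all optimal measures.

\subsection{The sharp constants}

Put $s=\sqrt d$ and $v_{s,\nu}=u_{d,\nu}/s$. Then $v=v_{s,\nu}$ solves
\begin{equation}\label{scaled}
v^2-s\LL v=\K\nu .
\end{equation}
By uniqueness, $v$ is constant if and only if $\K\nu$ is constant.

\begin{lem}\label{lem-mono}
Let $\nu\in\PP$. The function $s\mapsto\io v_{s,\nu}$ is constant if $\K\nu$ is constant, and strictly increasing otherwise.
\end{lem}

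\begin{proof}
The first case is clear, so assume that $v$ is nonconstant. Let $G=(2v-s\LL)^{-1}=s^{-1}G_{2v/s}$, and note that $Gv=1/2$. By the implicit function theorem, $v$ is differentiable in $s$, and $\partial_sv=G\LL v$. Since $s\LL v=2v^2-(2v-s\LL)v$, this gives
$$
s\,\partial_sv=2G(v^2)-v .
$$
For fixed $x$, apply $G$ to the function $(v(\cdot)-v(x))^2$ and evaluate the result at $x$. Lemma \ref{lem-lin}(ii) yields
$$
0<G(v^2)(x)-2v(x)\,Gv(x)+v^2(x)\,G1(x)=G(v^2)(x)-v(x)+v^2(x)\,G1(x).
$$
By symmetry, $\io v^2\,G1=\io G(v^2)$. Integrating in $x$, we therefore find
$$
0<2\io G(v^2)\,dx-\io v\,dx=s\io\partial_sv\,dx .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
By Theorem \ref{thm-exact},
$$
\Phi(s):=\frac{S(s^2)-1}{s}=\max_{\nu\in\PP}\io v_{s,\nu}\,dx ,
$$
and $\Phi$ is nondecreasing by Lemma \ref{lem-mono}.

(i) Lemma \ref{lem-lin}(iii) gives $\|v_{s,\nu}\|_\infty^2\le\|k\|$. So by (\ref{scaled}), $v_{s,\nu}\to\sqrt{\K\nu}$ as $s\to0$, uniformly in $x$ and $\nu$. Hence $\Phi(0+)=c_0>0$. Maximizing (\ref{var}) over $\PP$ gives
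$$
c_1^2d-C\le(S(d)-1)^2\le c_1^2d ,
$$
so $\Phi(\infty)=c_1$. This proves (\ref{sharp}), and shows that $S(d)=1+\sqrt d\,\Phi(\sqrt d)$ is strictly increasing. By (\ref{exact}), $S$ is a minimum of affine functions of $d$, so it is concave.

(ii) If $\nu\in\PP$ is supported in $\Sigma$ and $\K\nu$ is constant, then $u_{d,\nu}$ is constant, and $\io u_{d,\nu}=c_1\sqrt d$ by (\ref{var}). Conversely, suppose that $\Phi(s_1)=\Phi(s_2)$ for some $s_1<s_2$, and let $\nu$ be optimal for $d=s_1^2$. By Lemma \ref{lem-mono}, $\K\nu$ is constant. Then $u_{d,\nu}$ and $q_\nu$ are constant, so $\K q_\nu$ is a positive multiple of $a$. By (\ref{crit}), $\nu$ is supported in $\Sigma$.

(iii) By Lemma \ref{lem-lin}(i), $w_\nu$ is well defined, and $\nu\mapsto w_\nu$ is continuous from $\PP$ to $C(\bar\Omega)$. For $u=u_{d,\nu}$, (\ref{aux}) and (\ref{L2}) give
$$
\LL(u-\bar u-w_\nu)=\frac1d\Big(u^2-\overline{u^2}\Big).
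$$
By Lemma \ref{lem-lin}(iii), the oscillation of $u^2$ is at most $C\sqrt d$. Hence $\|u-\bar u-w_\nu\|_\infty\le Cd^{-1/2}$ for all $\nu\in\PP$. Substituting in (\ref{var}), we get for $d\ge1$
$$
(S(d)-1)^2=c_1^2d-|\Omega|\gamma_d+O(d^{-1/2}),\qquad
\gamma_d=\min_{\nu\in\PP}\Big\{d\ib(a^*-a)\,d\nu+\io w_\nu^2\,dx\Big\}.
$$
Clearly $\gamma_d\le\gamma$. Minimizers $\nu_d$ therefore satisfy $\ib(a^*-a)\,d\nu_d\le\gamma/d$, so their limit points as $d\to\infty$ are supported in $\Sigma$. By the continuity of $w_\nu$, it follows that $\gamma_d\to\gamma$. Taking the square root gives the expansion.
\end{proof}

\subsection{Nonsymmetric kernels}

\begin{prop}
Assume only that $k\in C(\bar\Omega\times\bar\Omega)$, $k\ge0$ and $k(x,x)>0$. Then there is a unique positive $\phi\in C(\bar\Omega)$ with $\LL\phi=0$ and $\io\phi=1$, and $\theta_{d,m}$ exists and is unique for all $d>0$ and $m\in\MM$. The first formula in (\ref{exact}), the nonattainment of $S(d)$, the description of maximizing sequences and the bound $S(d)\le1+c_1\sqrt d$ remain valid. Moreover,
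$$
S(d)=\frac{\sqrt{a^*d}}{\|\phi\|_{L^2}}+O(1)\qquad\text{as }d\to\infty .
$$
\end{prop}

\begin{proof}
The map $h\mapsto\K(h/a)$ sends $\{h\in C(\bar\Omega)\mid h\ge0,\ \io h=1\}$ into a precompact subset of itself. By Schauder's theorem it has a fixed point $h$. We take for $\phi$ the normalized multiple of $h/a$, which is positive by \textbf{(P)}. If $\LL w=0$, then $w=\K w/a$ is continuous, and \textbf{(P)} applied to $w-\phi\min(w/\phi)$ shows that $w\in\mathbb R\phi$. So Lemma \ref{lem-lin}(i) remains true, both in $C(\bar\Omega)$ and in $L^\infty(\Omega)$.

Solve $d\LL w=\overline{m\phi}-m\phi$, and put $\psi=\phi+\eta w$ with $\eta\in(0,1)$ small. Then $\psi>0$ and
$$
d\LL\psi+m\psi\ge d\LL\psi+\eta m\psi=\eta\,\overline{m\phi}+\eta^2mw\ge\tfrac12\eta\,\overline{m\phi}>0 .
$$
For small $\varepsilon>0$ it follows that $\varepsilon\psi\le F(m,\varepsilon\K\psi)$. Lemma \ref{lem-fix} with $\underline z=\varepsilon\K\psi$ now gives the existence and uniqueness of $\theta_{d,m}$. Lemmas \ref{lem-aux} and \ref{lem-dec} and Step 1 in Section 3.1 do not use symmetry. The upper bound for $S(d)$ follows from (\ref{L2}) and the Cauchy--Schwarz inequality.

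Finally, let $\nu\in\PP$ and $u=u_{d,\nu}$. At a maximum point of $u/\phi$ we have $\LL u\le0$, so $\|u\|_\infty^2\le Cd$. Then $\|\LL u\|_\infty\le C$ by (\ref{aux}), and hence $\|u-\phi\io u\|_\infty\le C$. By (\ref{L2}),
$$
\|\phi\|_{L^2}\io u\,dx=\Big(d\ib a\,d\nu\Big)^{1/2}+O(1)
$$
uniformly in $\nu$. It remains to maximize over $\PP$.
\end{proof}

\section{Characterization of total population for large dispersal rate}

We now prove Theorem \ref{thm-uniform}, and then illustrate Theorems \ref{thm-exact}--\ref{thm-uniform} by examples. Write
$$
Q=Q(d,m)=\io a\,(m-da)_+\,dx .
$$

\subsection{Proof of Theorem \ref{thm-uniform}}

\begin{proof}
Let $d\ge1$, $N=\io\theta_{d,m}$ and $Y=\sqrt{|\Omega|dQ}$. Take $z$ and $\sigma$ as in Lemma \ref{lem-dec}, and put $u=u_{d,\sigma}$. By (\ref{lou}) and (\ref{sharp}), $1\le N\le C\sqrt d$. Since $z\le\|k\|N$, (\ref{excess}) gives
$$
\Big|\io a\sigma\,dx-Q\Big|\le2\sqrt{\|k\|N/d}.
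$$
By (\ref{dec}), $N-1\le\io u\le N$. Combining these facts with Lemma \ref{lem-lin}(iii), we obtain
$$
|N^2-Y^2|\le2N+C+C\sqrt{dN}\le C\sqrt{dN}.
$$
If $N\ge d^{1/3}$, then $|N-Y|\le|N^2-Y^2|/N\le C\sqrt{d/N}\le Cd^{1/3}$. If $N<d^{1/3}$, then $|N-Y|\le|N^2-Y^2|^{1/2}\le Cd^{1/3}$. This proves (\ref{uniform}).

For optimality, let $d$ be large and take $m=da\mathbf 1_E$, where $d\int_Ea=1$. Then $Q=0$ and $|E|\ge1/d$. Put $r=\io\sigma\in(0,1]$. By Lemma \ref{lem-lin}(iii),
$$
|\Omega|\bar u^2\ge da_*r-Cr^2,\qquad \|u-\bar u\|_\infty\le Cr .
$$
For large $d$ it follows that $u\ge c\sqrt{dr}$, and hence $z\ge\K u\ge c\sqrt{dr}$. On $E$ we have $F(m,z)=\sqrt{dz}$. Using (\ref{F1}) and $z\le C\sqrt d$, we get
$$
\sigma\ge\sqrt{dz}-\frac za\ge\frac12\sqrt{dz}\ge c\,d^{3/4}r^{1/4}\qquad\text{on }E .
$$
Integration over $E$ gives $r\ge c\,d^{-1/4}r^{1/4}$, that is, $r\ge c\,d^{-1/3}$. Therefore $N\ge\io u\ge c\,d^{1/3}$, while $Y=0$.
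\end{proof}

For $\varepsilon>0$ put $I_\varepsilon=\int_{\{m>(1+\varepsilon)da\}}m$. Then
$$
\frac{a_*\varepsilon}{1+\varepsilon}\,I_\varepsilon\le Q\le\varepsilon+I_\varepsilon ,
$$
so (\ref{uniform}) contains the criterion of \cite{BLZ} quoted in the introduction. It also shows that $\io\theta_{d,m_d}/S(d)\to1$ as $d\to\infty$ if and only if $Q(d,m_d)\to a^*$.

\subsection{Applications}

The first two examples show that the shape of the optimal measure depends on the kernel.

\medskip
\textbf{Example 1.} If $a$ is constant on $\bar\Omega$, then Theorem \ref{thm-sharp}(ii) applies with $\nu=dx/|\Omega|$. Thus $S(d)=1+\sqrt{|\Omega|ad}$ for all $d$. For instance, let $\Omega=(0,1)$ and $k(x,y)=J(x-y)$, where
\begin{equation}\label{J}
J(t)=\begin{cases}\frac12(1-|t|+t^2),&|t|\le1,\\[1mm] \frac12(4-3|t|)_+,&|t|>1.\end{cases}
\end{equation}
This kernel satisfies \textbf{(K)}. Since $J(t)=J(1-t)$ on $[0,1]$, we have $a\equiv5/12$. Also $J''=1-\delta_0$ on $(-1,1)$, so that $(\K\nu)''=|\nu|\,dx-\nu$ on $(0,1)$. Hence
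\begin{equation}\label{inj}
\K\nu\text{ is constant on }[0,1]\quad\Longleftrightarrow\quad\nu=|\nu|\,dx .
\end{equation}
All optimal measures have the same $\K\nu$, so the Lebesgue measure is the only one. For every $d$, maximizing sequences must therefore break up into spikes spread evenly over the habitat.

\medskip
\textbf{Example 2.} Suppose that $k$ is of class $C^2$, that $\Sigma=\{x_0\}\subset\Omega$, and that the Hessian of $a$ at $x_0$ is negative definite. Then for large $d$ the optimal measure is unique and equals $\delta_{x_d}$, where $x_d\to x_0$.

To see this, let $\nu$ be optimal and $u=u_{d,\nu}$. Then $\bar u\to\infty$ and $\|u-\bar u\|_\infty\le C$. Lemma \ref{lem-lin}(ii) gives
$$
\frac{d}{2\max u}\le q_\nu\le\frac{d}{2\min u}.
$$
So $2\bar uq_\nu/d\to1$ uniformly, and $(2\bar u/d)\K q_\nu\to a$ in $C^2(\bar\Omega)$. For large $d$, the function $\K q_\nu$ therefore has exactly one maximum point $x_d$ in $\bar\Omega$, and $x_d\to x_0$. Since $q_\nu$ is the same for all optimal measures, the claim follows from (\ref{crit}).

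\medskip
The last example quantifies the effect of location seen in \cite[Section 4.2]{BLZ}.

\medskip
\textbf{Example 3.} Fix $\alpha>0$ and restrict the height of the resources to $\alpha d$. Then
$$
\lim_{d\to\infty}\frac1{\sqrt d}\,\sup\Big\{\io\theta_{d,m}\,dx\ \Big|\ m\in\MM,\ m\le\alpha d\Big\}
=\Big(|\Omega|\max_{\bar\Omega}\,a\Big(1-\frac a\alpha\Big)_+\Big)^{1/2}.
$$
Indeed, $m\le\alpha d$ implies $(m-da)_+\le m(1-a/\alpha)_+$, with equality when $m=\alpha d\mathbf 1_B$. Apply (\ref{uniform}), taking for $B$ a ball of volume $1/(\alpha d)$ about an arbitrary point of $\Omega$. When $\alpha>a_*$, the best location is thus where $a$ is closest to $\alpha/2$.

\section{Resources with a pointwise bound}

Fix $d>0$ and $\kappa>1/|\Omega|$. Constants in this section may depend on both. Let
$$
\mathcal R=\Big\{\rho\in L^\infty(\Omega)\ \Big|\ 0\le\rho\le1,\ \io\rho\,dx=\frac1\kappa\Big\},\qquad
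H_\rho(z)=\rho F(\kappa,z)+(1-\rho)F(0,z).
$$
The set $\mathcal R$ is compact and metrizable in the weak-$*$ topology. The indicator functions in $\mathcal R$ are dense in it: cut $\Omega$ into pieces of small diameter, and on each piece replace $\rho$ by an indicator function with the same integral. For constant $m$ we set $\theta_{d,m}=m$.

\begin{lem}\label{lem-relax}
For each $\rho\in\mathcal R$, the equation $z=\K[H_\rho(z)]$ has a unique positive solution $z_\rho$. The functional $\mathcal N(\rho)=\io H_\rho(z_\rho)$ is weak-$*$ continuous on $\mathcal R$, and
\begin{equation}\label{relax}
\io\theta_{d,\kappa\rho}\,dx\le\mathcal N(\rho),
\end{equation}
with equality if and only if $\rho$ is an indicator function.
\end{lem}

\begin{proof}
Put $\theta=\theta_{d,\kappa\rho}$ and $\underline z=\K\theta>0$. By strict convexity, $\theta=F(\kappa\rho,\underline z)\le H_\rho(\underline z)$, with strict inequality where $0<\rho<1$. Lemma \ref{lem-fix} gives $z_\rho\ge\underline z$. This yields (\ref{relax}), strictly unless $\rho$ is an indicator function. If it is one, then $H_\rho=F(\kappa\rho,\cdot)$, and $z_\rho=\underline z$ by uniqueness.

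By (\ref{F1}), $\|z_\rho\|_\infty\le\kappa+(d\|z_\rho\|_\infty)^{1/2}$. So the family $\{z_\rho\}$ is bounded, and hence precompact in $C(\bar\Omega)$. By (\ref{relax}) and (\ref{lou}), $\io z_\rho=\io aH_\rho(z_\rho)\ge a_*$. If $\rho_j\to\rho$ in the weak-$*$ sense, every uniform limit point of $z_{\rho_j}$ is therefore a nonzero solution of $z=\K[H_\rho(z)]$. Thus $z_{\rho_j}\to z_\rho$ uniformly, and $\mathcal N(\rho_j)\to\mathcal N(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bang}]
(i) If $m/\kappa$ is not an indicator function, then $\io\theta_{d,m}<\mathcal N(m/\kappa)$. By density and continuity, some $\mathbf 1_E\in\mathcal R$ satisfies $\io\theta_{d,m}<\mathcal N(\mathbf 1_E)=\io\theta_{d,\kappa\mathbf 1_E}$.

The same argument shows that the supremum equals $\max_{\mathcal R}\mathcal N$. It is attained if and only if $\mathcal N$ is maximized by an indicator function.

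(ii) Let $\rho$ maximize $\mathcal N$, and put
$$
z=z_\rho,\qquad b=\partial_zH_\rho(z),\qquad D=F(\kappa,z)-F(0,z).
$$
By strict concavity, $0<bz<H_\rho(z)$, so $\K(bz)<z$ on $\bar\Omega$. Hence the operator $h\mapsto\K(bh)$ has norm less than one on $C(\bar\Omega)$ with the norm $\|h/z\|_\infty$. In particular, there is $\psi\in C(\bar\Omega)$ with $\psi=1+\K(b\psi)$.

Let $\tilde\rho\in\mathcal R$ and $\rho_t=\rho+t(\tilde\rho-\rho)$. By the implicit function theorem, $H_{\rho_t}(z_{\rho_t})$ is differentiable at $t=0$, and its derivative $\eta$ satisfies $\eta=b\K\eta+D(\tilde\rho-\rho)$. Therefore
$$
0\ge\io\eta\,dx=\io\eta\,[\psi-\K(b\psi)]\,dx=\io\psi\,(\eta-b\K\eta)\,dx=\io\psi D\,(\tilde\rho-\rho)\,dx .
$$
So $\rho$ maximizes the linear functional $\io\Psi\rho$ over $\mathcal R$, where $\Psi=\psi D$. It follows that $\Psi$ is constant almost everywhere on $\{0<\rho<1\}$, since otherwise mass could be moved to where $\Psi$ is larger. It remains to show that the level sets of $\Psi$ have measure zero.

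The formulas $a=\K1$, $z=\K[H_\rho(z)]$ and $\psi=1+\K(b\psi)$ extend $a$, $z$ and $\psi$ to real analytic functions on $\mathbb R^n$. For each $x$, the function $k(x,\cdot)$ is analytic and not identically zero, so it is positive almost everywhere. Hence $a>0$ on $\mathbb R^n$. On $\Omega$, the function $H_\rho(z)$ lies between two positive constants and $b\psi$ is bounded. Thus
$$
ca\le z\le Ca,\qquad|\psi-1|\le Ca\qquad\text{on }\mathbb R^n .
$$
In particular, $\Psi$ extends to a real analytic function on $\mathbb R^n$.

Since $\int_{\mathbb R^n}a=|\Omega|<\infty$, there are points $x_j$ with $a(x_j)\to0$. At these points $F(\kappa,z)=\kappa+O(a)$ and $F(0,z)=\sqrt{dz}+O(a)$, so that
$$
\Psi=\kappa-\sqrt{dz}+O(a).
$$
Consequently $\Psi(x_j)\to\kappa$, and $\Psi(x_j)<\kappa$ for large $j$. So $\Psi$ is a nonconstant real analytic function on $\mathbb R^n$, and its level sets have measure zero. Hence $\rho$ is an indicator function.

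(iii) Take the kernel (\ref{J}), for which $a\equiv5/12$, and let $\kappa=5d/6=2da>1$. The square roots in $F(\kappa,z)$ and $F(0,z)$ coincide, so
$$
H_\rho(z)=F(0,z)+\nu,\qquad\text{where }\nu=\frac{\kappa\rho}2,\quad|\nu|=\frac12 .
$$
It follows that $F(0,z_\rho)=u_{d,\nu}$, and (\ref{var}) gives
$$
\mathcal N(\rho)=\frac12+\io u_{d,\nu}\,dx\le\frac12+\sqrt{\frac{5d}{24}}\,.
$$
Equality holds if and only if $u_{d,\nu}$ is constant, that is, if and only if $\K\nu$ is constant. By (\ref{inj}), this happens exactly when $\rho\equiv1/\kappa$. The only maximizer of $\mathcal N$ is thus not an indicator function, and the supremum is not attained.
\end{proof}

\end{document}
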